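\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title[Peller type inequalities in several variables]{Peller and Dolzhenko type
inequalities\\ for rational functions\\ of several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the inequalities of Dolzhenko, Peller and Pekarskii for rational
functions with free poles to smoothly bounded strictly pseudoconvex domains in
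$\C^d$. In particular, a rational function $f$ of degree $n$ satisfies
$\|f\|_{B^s_p}\lesssim n^s\|f\|_{BMOA}$ for $0<sp\le (d+1)/2$, and
$\|\nabla f\|_{H^{(d+1)/2}}\lesssim n\|f\|_{H^\infty}$. For the unit ball we find
all pairs of Besov spaces $B^s_p$, $B^t_q$ with $s>t$ that admit an inequality of
this type, together with the exact order of growth in $n$.
\end{abstract}
\maketitle

\section{Introduction and notations}

In the unit disc, the smoothness of a rational function is controlled by its size
and its degree, however close the poles come to the circle. This is the content
of the inequalities of Dolzhenko and Peller (see \eqref{classical} below), on
which the inverse theorems of rational approximation rest. Their proofs use
Hankel operators of finite rank, Blaschke products, model spaces or the valence of
the function. In several variables the poles form a hypersurface, which may
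approach the boundary along a set of positive dimension, and these tools apply
only on complex lines.

The purpose of this paper is to obtain these inequalities in every dimension $d$.
Their range turns out to be larger than the one given by restriction to lines: the
critical exponent $1$ of the disc is replaced by
\[
\kappa=\frac{d+1}{2},
\]
while the growth in the degree remains the same as for polynomials.

\subsection{Domains and rational functions}

Throughout, $\Omega\subset\C^d$, $d\ge1$, is a bounded strictly pseudoconvex
domain with $C^\infty$ boundary, and $\mathbb{B}_d$ is the unit ball. For
$n\ge1$ we put
\[
\cR_n=\Big\{\frac PQ:\ P,Q\in\C[x_1,\dots,x_d],\ \ \deg P,\deg Q\le n,\ \
Q\ne0\text{ in }\Omega\Big\}.
\]
The denominator is allowed to vanish on $\partial\Omega$.

Let $\rho$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and
let $\delta=-\rho$. For $\zeta\in\partial\Omega$, let $\zeta_\tau$ be the point at
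distance $\tau$ from $\zeta$ on the inner normal. We fix $\tau_0\in(0,1)$ so small
that $\{|\rho|<3\tau_0\}$ is a tubular neighbourhood of $\partial\Omega$ in which
$\rho$ is smooth and has strictly pseudoconvex level surfaces. We write
\[
\cC=\{0<\delta<\tau_0\},\qquad \|f\|_0=\sup_{\delta\ge\tau_0/2}|f|.
\]
Volume is denoted by $v$, surface measure on $\partial\Omega$ by $\sigma$, and the
vector of all derivatives of order $\ell$ of a holomorphic function $f$ by
$\nabla^\ell f$.

\subsection{Some spaces of analytic functions}

\subsubsection{The Besov spaces $B^s_p$}
For $s\in\mathbb{R}$ and $0<p\le\infty$, the space $B^s_p$ consists of the
holomorphic functions in $\Omega$ with
\[
\|f\|_{B^s_p}=\|f\|_0+
\big\|\delta^{\ell-s}\nabla^\ell f\big\|_{L^p(\Omega,\,{\rm d}v/\delta)}<\infty .
\]
Here $\ell>s$ is a nonnegative integer, and different choices of $\ell$ give
equivalent quasi-norms. For $s<0$ and $p<\infty$ these are the weighted Bergman
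spaces. The space $\cB=B^0_\infty$ is the Bloch space, and
$H^\infty\subset BMOA\subset\cB$ with continuous inclusions.

\subsubsection{The Hardy spaces $H^q$}
For $0<q\le\infty$ we put
$\|f\|_{H^q}=\sup_{0<\tau<\tau_0}\|f(\zeta_\tau)\|_{L^q(\sigma)}$. Up to a
constant, this quantity dominates $\|f\|_0$ and the $L^q(\sigma)$-norm of the
nontangential maximal function of $f$; see \cite{St}.
\medskip

The relation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $\Omega$ and on
the fixed parameters, but not on the functions involved or on $n$. If also
$b\lesssim a$, we write $a\asymp b$.

\section{Main results}

\subsection{Earlier work and main ingredients}

For a rational function $f$ of degree $n$ without poles in the closed unit disc,
\begin{equation}\label{classical}
\|f'\|_{H^1}\lesssim n\|f\|_{H^\infty},\qquad
\|f\|_{B_p^{1/p}}\lesssim n^{1/p}\|f\|_{BMOA}.
\end{equation}
The first inequality is due to E.P.~Dolzhenko \cite{Dol}. The second was proved by
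V.~Peller \cite{Pel1} for $p\ge1$, and by Peller \cite{Pel2}, S.~Semmes \cite{Sem}
and A.~Pekarskii \cite{Pek} for $p<1$. Versions with an $L^q$-norm or a Bergman
norm on the right are due to Pekarskii \cite{Pek}, Pekarskii and H.~Stahl
\cite{PS}, E.M.~Dyn'kin \cite{Dyn}, and T.~Mardvilko and Pekarskii \cite{MP}.
A.~Baranov and R.~Zarouf \cite{BZ}, whose paper is our starting point, gave a
direct proof of Peller's inequality for $p>1/2$ and extended it to weighted
Bergman norms of $f'$. For more general plane domains see Baranov and I.~Kayumov
\cite{BK}.

In several variables, attention has gone mostly to the singularities of individual
functions. For the bidisc we refer to G.~Knese \cite{Kn} and to K.~Bickel,
J.E.~Pascoe and A.~Sola \cite{BPS}. There, no space $H^p$ with $p>1$ contains the
derivatives of all bounded rational functions \cite{BPS,So}. A local theory of
bounded rational functions in the ball was begun by Knese, Pascoe and Sola
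\cite{KPS}. The number $(d+1)/2$ is known as a critical index for the cyclicity of
polynomials in Dirichlet type spaces of the ball; see {\L}.~Kosi\'nski and
D.~Vavitsas \cite{KV} for $d=2$ and J.~Sampat \cite{Sa} for all $d$. These results
on the ball concern a fixed polynomial. We are not aware of earlier analogues of
\eqref{classical} in the ball beyond those obtained by slicing.

We address two problems:
\begin{enumerate}
\item to find the pairs of norms for which an inequality like \eqref{classical}
holds in $\C^d$, with a constant depending only on the degree;
\item to find the order of growth of this constant.
\end{enumerate}
As in \cite{BZ}, the proof comes down to bounding a weighted volume integral by the
degree. In place of the estimate of Dyn'kin used there, we rely on
\begin{itemize}
\item a bound for a Monge--Amp\`ere mass, which shows that the level sets of a
rational function can seldom be almost tangent to $\partial\Omega$
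(Proposition \ref{MA});
\item plurisubharmonic functions of growth $O(n)\log|x|$ whose Laplacians are large
on the set that carries the Besov norm of $f$ (Proposition \ref{count}).
\end{itemize}
The first ingredient builds on two known ideas. One is S.~Webster's observation
\cite{We} that the complex tangent hyperplanes of a Levi nondegenerate hypersurface
form a totally real manifold. The other is B.~Berndtsson's estimate \cite{Be1,Be2}
of the mass of a closed positive current near a totally real manifold.

\subsection{Statements}

\subsubsection{Peller type inequalities}

Let $s>t$ be real numbers and let $0<p,q\le\infty$. We call $(s,p;t,q)$
\emph{admissible} if
\[
s-\frac\kappa p<t-\frac\kappa q\qquad\text{or}\qquad
s-\frac\kappa p=t-\frac\kappa q\notin\{-1,-2,\dots\}.
\]

\begin{thm}\label{thm1}
Let $s>t$ and $0<p,q\le\infty$.

$(a)$ If $(s,p;t,q)$ is admissible, then
\begin{equation}\label{main}
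\|f\|_{B^s_p}\lesssim n^{s-t}\|f\|_{B^t_q},\qquad f\in\cR_n .
\end{equation}

$(b)$ Let $\Omega=\mathbb{B}_d$. Then $n^{s-t}$ cannot be replaced by
$o(n^{s-t})$. If $(s,p;t,q)$ is not admissible, then for some fixed $n$ the ratio
$\|f\|_{B^s_p}/\|f\|_{B^t_q}$ is unbounded on the set of functions in $\cR_n$ with
no poles in the closed ball.
\end{thm}

The case $t=0$, $q=\infty$ is Peller's inequality in $\C^d$, with the Bloch norm in
place of the $BMOA$-norm:
\begin{equation}\label{peller}
\|f\|_{B_p^{\kappa/p}}\lesssim n^{\kappa/p}\|f\|_{\cB},\qquad 0<p<\infty .
\end{equation}
As in the disc, it yields an inverse theorem of rational approximation.

\begin{cor}\label{inverse}
Let $0<p<\infty$ and $f\in\cB$. If there are $f_j\in\cR_{2^j}$ such that
$\sum_{j\ge0}2^{j\kappa}\|f-f_j\|_{\cB}^p<\infty$, then $f\in B_p^{\kappa/p}$.
\end{cor}

\begin{rem*}
1. For the weighted Bergman norms considered in \cite{BZ}, we obtain
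\[
\int_\Omega|\nabla f|^p\delta^\alpha\dd v\lesssim n^{p-1-\alpha}\|f\|_{\cB}^p,
\qquad \alpha>-1,\quad p-1-\kappa\le\alpha<p-1 .
\]

2. The Drury--Arveson space is $H^2_d=B_2^{(d-1)/2}(\mathbb{B}_d)$. Thus
$\|f\|_{H^2_d}\lesssim n^{(d-1)/2}\|f\|_{\cB}$ for $d=2,3$, while for $d\ge4$ there
is no such bound with a constant depending only on the degree.

3. None of the one-variable inequalities quoted above is used in the proof. For
$d=1$ the exceptional integers are those of \cite{PS,MP}. We prove sharpness only
for the ball.
\end{rem*}

\subsubsection{Dolzhenko type inequalities}

The next theorem treats Hardy norms.

\begin{thm}\label{thm2}
$(a)$ Let $(s,p;0,q)$ be admissible and $f\in\cR_n$. Then
$\|f\|_{B^s_p}\lesssim n^s\|f\|_{H^q}$ and, if $s$ is an integer,
$\|\nabla^sf\|_{H^p}\lesssim n^s\|f\|_{H^q}$. For $q=\infty$ the norm on the right
may be replaced by $\|f\|_{\cB}$. In particular,
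\[
\|\nabla f\|_{H^{(d+1)/2}}\lesssim n\|f\|_{H^\infty}.
\]

$(b)$ If $d\ge2$ and $p>(d+1)/2$, there is a bounded rational function in
$\mathbb{B}_d$ whose gradient is not in $H^p$.
\end{thm}

\subsubsection{Zero sets near the boundary}

The geometric reason for the exponent $\kappa$ is seen most simply in the following
estimate. Area means $(2d-2)$-dimensional Hausdorff measure.

\begin{thm}\label{thm3}
Let $d\ge2$, and let $Q$ be a polynomial of degree $n\ge1$ with no zeros in
$\Omega$. Then for $0<\tau<\tau_0$
\[
{\rm area}\,\{x:\ Q(x)=0,\ {\rm dist}(x,\Omega)<\tau\}
\lesssim n\,(n\tau)^{\frac{d-1}2}.
\]
\end{thm}

Section \ref{secMA} contains the Monge--Amp\`ere estimate and the proof of Theorem
\ref{thm3}. In Section \ref{seclines} we prove two lemmas on the behaviour of
rational functions along complex lines. Theorem \ref{thm1}$(a)$ and Corollary
\ref{inverse} are proved in Section \ref{secpeller}, and Theorem \ref{thm2}$(a)$ in
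Section \ref{secdol}. The examples that give parts $(b)$ are in Section
\ref{secsharp}.

\section{A Monge--Amp\`ere estimate}\label{secMA}

\subsection{Preliminaries}

Let $\cL(n)$ be the class of plurisubharmonic functions $U\not\equiv-\infty$ on
$\C^d$ with $U(x)\le n\log(1+|x|)+O(1)$. The Laplacian $\Delta U$ is a positive
measure, equal to a constant multiple of $dd^cU\wedge\omega^{d-1}$, where
$\omega=dd^c|x|^2$. By a theorem of B.A.~Taylor \cite{Ta} (see also
\cite[Section 5.6]{Kl}), the total mass of $(dd^cU)^d$ is bounded by a dimensional
constant for all locally bounded $U\in\cL(1)$. It follows that if $U\in\cL(n)$,
$V\in\cL(m)$, and $V$ is smooth on an open set $O$, then
\begin{equation}\label{bezout}
\int_O dd^cU\wedge(dd^cV)^{d-1}\le C_d\,n\,m^{d-1}.
\end{equation}
To see this, apply the theorem to mollifications of $\frac12(U/n+V/m)$, keep one
term of the binomial expansion, and pass to the limit against test functions in $O$.

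The strip $\{|\rho|\le\tau_0\}$ is covered by the compact sets
\[
W_j=\big\{x:\ |\rho(x)|\le\tau_0,\ |\rho_{x_j}(x)|=\max_i|\rho_{x_i}(x)|\big\},
\qquad 1\le j\le d,
\]
where subscripts denote complex derivatives. All of them are treated in the same
way, so we work with $W=W_d$ and write $x=(z,w)\in\C^{d-1}\times\C$. Fix a smooth
compactly supported map $\theta:\C^d\to\C^d$ such that
\[
\theta=\Big(\frac{\rho_{z_1}}{\rho_w},\dots,\frac{\rho_{z_{d-1}}}{\rho_w},\,\rho\Big)
\quad\text{in a neighbourhood of }W.
\]
Strict pseudoconvexity is used only in the following lemma, which is a form of
Webster's observation. For $a\in\C^d$ put
$\bar\partial_a=\sum_i\bar a_i\,\partial/\partial\bar x_i$.

\begin{lem}\label{levi}
On $W$ we have $|\bar\partial_a\theta|\gtrsim|a|$.
\end{lem}

\begin{proof}
By compactness it is enough to show that $\bar\partial_a\theta(x)=0$ implies $a=0$.
The last component gives $\sum_i a_i\rho_{x_i}=0$. The other components give
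$\bar\partial_a\rho_{x_i}=\lambda\rho_{x_i}$ for all $i$, where
$\lambda=\bar\partial_a\rho_w/\rho_w$. Thus $a$ is a complex tangent vector to a
level surface of $\rho$, and its Levi form $\sum_ia_i\bar\partial_a\rho_{x_i}$
vanishes. Hence $a=0$.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{MA}
Let $P_0,\dots,P_{d+1}$ be polynomials of degree at most $n$, and let $K\ge1$. On
$O=\{P_0P_{d+1}\ne0\}$ put $\xi=(P_1,\dots,P_d)/P_0$ and $g=P_{d+1}/P_0$, and let
\[
Y=\big\{x\in W\cap O:\ |\xi(x)-\theta(x)|^2\le K|g(x)|\big\}.
\]
Then for every $U\in\cL(n)$
\[
\int_Y|g|^{1-\kappa}\,\Delta U\le C(\Omega,K)\,n^\kappa .
\]
\end{prop}

\begin{proof}
We may assume that $O\neq\emptyset$. On $O$ define the smooth functions
\[
r=\sqrt{n\big(|\xi-\theta|^2+|g|\big)},\qquad
V=C_0\log(1+|x|^2)+\frac1n\log\big(|P_0|(1+r)\big).
\]
We claim that, for a constant $C_0$ depending only on $\theta$ and $W$, the function
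$V$ is plurisubharmonic in $O$ and
\begin{equation}\label{lower}
dd^cV\gtrsim (n|g|)^{-1/2}\,\omega\quad\text{on }Y.
\end{equation}

Locally $r=|X|$, where $X=\sqrt n\,(\xi-\theta,\sqrt g)\in\C^{d+1}$. Restrict $X$ to
a complex line $\lambda\mapsto x+\lambda a$ with $|a|=1$. Since $\xi$ and $\sqrt g$
are holomorphic,
\begin{equation}\label{Xbar}
X_{\bar\lambda}=-\sqrt n\,(\bar\partial_a\theta,0),\qquad
X_{\lambda\bar\lambda}=-\sqrt n\,(\theta_{\lambda\bar\lambda},0).
\end{equation}
Put $e=X/r$, $A=\langle X_\lambda,e\rangle$ and
$B=\langle X_{\bar\lambda},e\rangle$. Differentiating $r^2=|X|^2$ and using the
parallelogram identity, we find $r_\lambda=(A+\bar B)/2$ and
\[
r_{\lambda\bar\lambda}=
\frac{(|X_\lambda|^2-|A|^2)+(|X_{\bar\lambda}|^2-|B|^2)}{2r}
+\frac{|A-\bar B|^2}{4r}+{\rm Re}\,\langle X_{\lambda\bar\lambda},e\rangle .
\]
By the Cauchy--Schwarz inequality,
\[
\frac{|r_\lambda|^2}{1+r}=\frac{|(A-\bar B)+2\bar B|^2}{4(1+r)}
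\le\frac{|A-\bar B|^2}{4r}+|B|^2 .
\]
Therefore
\begin{equation}\label{loglevi}
\big(\log(1+r)\big)_{\lambda\bar\lambda}
=\frac{r_{\lambda\bar\lambda}}{1+r}-\frac{|r_\lambda|^2}{(1+r)^2}
\ge\frac{|X_{\bar\lambda}|^2-|B|^2}{2r(1+r)}
-|X_{\bar\lambda}|^2-|X_{\lambda\bar\lambda}| .
\end{equation}
The right-hand side contains no derivatives of $\xi$ or $g$. By \eqref{Xbar}, its
last two terms are $O(n)$ and vanish outside the support of $\theta$. We can thus
choose $C_0$ so that $V_{\lambda\bar\lambda}\ge0$ on $O$ and
\[
V_{\lambda\bar\lambda}\ge1+\frac{|X_{\bar\lambda}|^2-|B|^2}{2nr(1+r)}
\quad\text{on }W\cap O.
\]
The last component of $X_{\bar\lambda}$ is zero, so
$|B|^2\le|X_{\bar\lambda}|^2(1-|e_{d+1}|^2)$. On $Y$ we have
$|e_{d+1}|^2\ge1/(K+1)$ and $r^2\le(K+1)n|g|$, and also
$|X_{\bar\lambda}|^2\gtrsim n$ by Lemma \ref{levi}. Hence on $Y$
\[
V_{\lambda\bar\lambda}\gtrsim1+\frac1{r(1+r)}\ge\frac1r\gtrsim(n|g|)^{-1/2},
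\]
which proves the claim.

Next,
\[
|P_0|^2r^2=n\Big(\sum_{i=1}^d|P_i-\theta_iP_0|^2+|P_0P_{d+1}|\Big)
=O\big((1+|x|)^{2n}\big).
\]
So $V$ is locally bounded above near the algebraic set $\C^d\setminus O$, and it
extends to a function of class $\cL(2C_0+1)$. By \eqref{lower} and \eqref{bezout},
\[
\int_Y(n|g|)^{-\frac{d-1}2}\,\Delta U\lesssim\int_Odd^cU\wedge(dd^cV)^{d-1}
\lesssim n .
\]
Since $(d-1)/2=\kappa-1$, this is the required estimate.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We may assume that $Q$ has no repeated factors. Let $Z=\{Q=0\}$,
$Z_\tau=Z\cap\{\rho<\tau\}$ and $U=\log|Q|$. By the Poincar\'e--Lelong formula,
$\Delta U$ is a constant multiple of the area measure of $Z$. Inequality
\eqref{bezout} with $V=\log(1+|x|^2)$ gives ${\rm area}\,Z_{\tau_0}\lesssim n$. So
it suffices to consider $\tau$ smaller than a constant depending on $\Omega$.

Since $\rho\ge0$ on $Z$, Stokes' formula on $Z$, applied to smooth approximations of
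$(\tau-\rho)_+\,d^c\rho\wedge\omega^{d-2}$, gives
\[
\int_{Z_\tau}d\rho\wedge d^c\rho\wedge\omega^{d-2}
=\int_{Z_\tau}(\tau-\rho)\,dd^c\rho\wedge\omega^{d-2}
\lesssim\tau\,{\rm area}\,Z_\tau .
\]
By Chebyshev's inequality, on at least half of the area of $Z_\tau$ we have
$dQ\ne0$, and the restriction of $\partial\rho$ to the tangent space of $Z$ has norm
$O(\sqrt\tau)$. At such a point $\partial\rho=\lambda\,dQ+O(\sqrt\tau)$ for some
$\lambda\in\C$. If the point lies in $W$, it follows that $Q_w\ne0$ and that
$\xi=(Q_{z_1}/Q_w,\dots,Q_{z_{d-1}}/Q_w,0)$ satisfies $|\xi-\theta|^2\lesssim\tau$.
By Proposition \ref{MA} with $g\equiv\tau$, such points of $W$ form a set of area
$O(n^\kappa\tau^{\kappa-1})$. The same holds for each $W_j$. \qed

\section{Two lemmas on complex lines}\label{seclines}

The obstacle to \eqref{main} on the critical line $s-\kappa/p=t-\kappa/q=\gamma$ is
a function whose $k$-th derivative behaves like $(\lambda-a)^{\gamma-k}$ over many
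scales. The first lemma says that, unless $\gamma$ is a negative integer, a rational
function can behave in this way only if a certain finite set has two separated
points at each of these scales.

\begin{lem}\label{montel}
Let $\gamma\in\mathbb{R}\setminus\{-1,-2,\dots\}$, let $k>\gamma$ be a positive
integer, $\beta=k-\gamma$, and $K\ge1$. There is $\eta\in(0,1)$ with the following
property. Let $F$ be a rational function of one variable such that
$F^{(k+1)}(0)\ne0,\infty$ and $|F^{(k)}(\lambda)|\le K|F^{(k+1)}(0)|$ for
$|\lambda|<1/K$. Put
\[
G=F^{(k)}/F^{(k+1)},\qquad S=\big\{\lambda\in\C:\ G'(\lambda)\in\{0,1,\infty\}\big\}.
\]
If $|1+\beta G'(0)|<\eta$, then

$(i)$ the disc $|\lambda|\le\eta$ contains no zeros of $F^{(k+1)}$ and no points of
$S$;

$(ii)$ there are $a,a'\in S$ with $|a|,|a'|\le1/\eta$ and $|a-a'|\ge\eta$.
\end{lem}

\begin{proof}
By Cauchy's inequalities there is $r_0=r_0(K,\beta)>0$ such that, whenever
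$|1+\beta G'(0)|<1/2$, we have $F^{(k+1)}\ne0$ and $|1+\beta G'|<1$ for
$|\lambda|\le r_0$. Since $\beta>0$, this disc does not meet $S$. So $(i)$ holds for
all small $\eta$.

Suppose that $(ii)$ fails for a sequence $F_j$, with $\eta_j\to0$. The sets
$S_j\cap\{|\lambda|\le1/\eta_j\}$ have diameter at most $\eta_j$ and avoid the disc
$|\lambda|\le r_0$. After passing to a subsequence, there is a point $a_*\ne0$ such
that every compact subset of $\C\setminus\{a_*\}$ is disjoint from $S_j$ for large
$j$. By Montel's theorem we may assume that $G_j'$ converges locally uniformly in
$\C\setminus\{a_*\}$. The limit is holomorphic and equals $-1/\beta$ at the origin.
It omits $0$ and $1$ by Hurwitz's theorem, so it is constant by Picard's theorem.
Since $|G_j(0)|\le K$, we may also assume that, for some $a_0\in\C$,
\[
G_j(\lambda)\to-(\lambda-a_0)/\beta\quad\text{locally uniformly in }
\C\setminus\{a_*\}.
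\]

Let $\Gamma$ be a circle centred at $a_0$ which does not pass through $a_*$. The
logarithmic derivative of $F_j^{(k)}$ is $1/G_j$, and it tends to
$-\beta/(\lambda-a_0)$ uniformly on $\Gamma$. In particular, for large $j$ the
function $F_j^{(k)}$ has no zeros or poles on $\Gamma$. By the argument principle
$\beta$ is an integer. Then $\gamma$ is an integer, so $\gamma\ge0$ and
$1\le\beta\le k$.

The logarithmic derivative of $(\lambda-a_0)^\beta F_j^{(k)}$ tends to zero on
$\Gamma$. So there are constants $c_j$ with
$c_j(\lambda-a_0)^\beta F_j^{(k)}\to1$ uniformly on $\Gamma$, and
\[
c_j\int_\Gamma(\lambda-a_0)^{\beta-1}F_j^{(k)}(\lambda)\dd\lambda\to2\pi i .
\]
But $(\lambda-a_0)^{\beta-1}$ is a polynomial of degree less than $k$, and $k$
integrations by parts show that the integral is zero. This is a contradiction.
\end{proof}

The points $a,a'$ may correspond to points outside $\Omega$, where we have no
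information on $f$. The second lemma detects them from inside.

\begin{lem}\label{roots}
Let $D$ be a polynomial on $\C^d$ of degree at most $N$, and let $0<\eta<1$. Let
$T$ be the set of points $x=(z,w)\in\Omega$ such that the polynomial
$\lambda\mapsto D(z,w+\delta(x)\lambda)$ has no zeros in $|\lambda|\le\eta$ and has
zeros $a,a'$ with $|a|,|a'|\le1/\eta$ and $|a-a'|\ge\eta$. Then there is
$U\in\cL(4N)$ such that $\Delta U\ge c_\eta\,\delta^{-2}\dd v$ on an open set
containing $T$, where $c_\eta>0$ depends only on $\eta$.
\end{lem}

\begin{proof}
We may assume that $T\ne\emptyset$. For $D(x)\ne0$ write
\[
D(z,w+\lambda)=D(x)\prod_{i=1}^N\big(1+b_i(x)\lambda\big).
\]
The $j$-th elementary symmetric function of the numbers $\tilde b_i=Db_i$ is
$D^{j-1}\partial_w^jD/j!$, a polynomial of degree at most $jN$. Hence the unordered
$N$-tuple $(\tilde b_i)$ extends continuously to $\C^d$, and
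$\tilde b_i=O((1+|x|)^N)$. Outside an algebraic hypersurface the $\tilde b_i$ can
locally be chosen holomorphic. Put
\[
\Psi(b,b')=\log|bb'(b-b')|+\tfrac12\log(|b|^2+|b'|^2),\qquad
U=\max_{i,j}\Psi(\tilde b_i,\tilde b_j).
\]
Since $\Psi$ is plurisubharmonic, so is $U$ outside that hypersurface. As $e^U$ is
continuous, $U$ is plurisubharmonic in $\C^d$, and $U\le4N\log(1+|x|)+O(1)$. Where
$D\ne0$ we have $U=4\log|D|+\max_{i,j}\Psi(b_i,b_j)$.

At a point of $T$, two of the $b_i$ equal $-1/(\delta a)$ and $-1/(\delta a')$.
Their moduli are at least $\eta/\delta$, and their distance is at least
$\eta^3/\delta$. So $U\not\equiv-\infty$, and $T$ lies in the open set
\[
T'=\Big\{x\in\Omega:\ D(x)\ne0,\ \ \max_i|b_i|<\frac1{\eta\delta},\ \
\max_{i,j}e^{\Psi(b_i,b_j)}>\frac{\eta^6}{\delta^4}\Big\}.
\]
On a line $z={\rm const}$, each $b_i$ is either zero or of the form $1/(w-w_i)$, so
$\partial_wb_i=-b_i^2$. If the pair $(i,j)$ realizes the maximum at a point of $T'$,
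then near this point on the line
\[
\partial_w\bar\partial_w\Psi(b_i,b_j)
=\frac{|b_ib_j(b_i-b_j)|^2}{2(|b_i|^2+|b_j|^2)^2}
=\frac{e^{2\Psi(b_i,b_j)}}{2(|b_i|^2+|b_j|^2)^3}
\ge\frac{\eta^{18}}{16\,\delta^2}.
\]
The other pairs do not affect the maximum near this point, and a lower bound for the
Laplacian is preserved by finite maxima. Thus
$\partial_w\bar\partial_wU\ge\eta^{18}/(16\delta^2)$ in the sense of distributions
on each slice of $T'$, and hence in $T'$ by Fubini's theorem. Finally,
$\Delta U\ge4\partial_w\bar\partial_wU$ because $U$ is plurisubharmonic.
\end{proof}

\section{Proof of Peller type inequalities}\label{secpeller}

Up to the end of the proof of Proposition \ref{mixed} we assume that
$f=P/Q\in\cR_n$ and that $Q$ has no zeros in $\overline\Omega$. Then all the norms
of $f$ are finite.

\subsection{Local estimates}

For $x\in\cC$ let
\[
\Pi_x=\big\{a\in\C^d:\ |a|<c\,\delta(x)^{1/2},\ |\partial\rho(x)a|<c\,\delta(x)\big\}.
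\]
By Taylor's formula we can fix $c\in(0,1)$ so small that
$|\delta(y)-\delta(x)|\le\delta(x)/4$ for $y\in x+2\Pi_x$. For a holomorphic,
possibly vector-valued, function $F$ put
\[
F^*(x)=\sup_{x+\Pi_x}|F|,\qquad
F_{[j]}(\zeta)=\sup\big\{|F(\zeta_\tau)|:\ 2^{-j}\tau_0\le\tau\le2^{1-j}\tau_0\big\},
\quad j\ge1 .
\]
Integration along the normal gives
\begin{equation}\label{normal}
F_{[j]}\lesssim\sup_{\delta\ge\tau_0}|F|+\sum_{i=1}^j2^{-i}(\nabla F)_{[i]} .
\end{equation}
The next lemma is standard (compare \cite{Bea}).

\begin{lem}\label{standard}
Let $0<r<\infty$ and $\alpha\in\mathbb{R}$. Then
\begin{equation}\label{max}
\sum_{j\ge1}2^{-j(\alpha+1)}\int_{\partial\Omega}F_{[j]}^r\dd\sigma
\lesssim\int_{\cC}(F^*)^r\delta^\alpha\dd v
\lesssim\int_\Omega|F|^r\delta^\alpha\dd v .
\end{equation}
If $\alpha>-1$, then
\begin{equation}\label{HL}
\int_\Omega|F|^r\delta^\alpha\dd v\lesssim\sup_{\delta\ge\tau_0}|F|^r
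+\int_\Omega|\nabla F|^r\delta^{\alpha+r}\dd v .
\end{equation}
\end{lem}

\begin{proof}
We have $F_{[j]}(\zeta)\le F^*(\zeta_\tau)$ for a fixed proportion of the values
$\tau\in[2^{-j}\tau_0,2^{1-j}\tau_0]$, which gives the first inequality. Since
$|F|^r$ is plurisubharmonic,
$F^*(x)^r\lesssim\delta(x)^{-d-1}\int_{x+2\Pi_x}|F|^r\dd v$. If $y\in x+2\Pi_x$,
then $|x-y|^2+|\partial\rho(y)(x-y)|\lesssim\delta(y)$, so for a given $y$ these
points $x$ fill a volume $O(\delta(y)^{d+1})$. Fubini's theorem completes the proof
of \eqref{max}. Inequality \eqref{HL} follows from \eqref{normal}, from \eqref{max}
for $\nabla F$, and from the discrete Hardy inequality
$\sum_j2^{-j(\alpha+1)}(\sum_{i\le j}a_i)^r\lesssim\sum_j2^{-j(\alpha+1)}a_j^r$ for
$a_j\ge0$.
\end{proof}

\subsection{A set which carries the norm}

In this subsection and the next we fix $\gamma\notin\{-1,-2,\dots\}$ and
$0<p<q<\infty$, and we put $s=\gamma+\kappa/p$, $t=\gamma+\kappa/q$. Choose an
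integer $k$ with $k-1>\max(s,0)$, and define on $\cC$
\[
M=\delta^{k-1}(\nabla^{k-1}f)^*,\qquad u=\delta^{-\gamma}M,\qquad
{\rm d}\mu=\delta^{-\kappa-1}\dd v .
\]
By \eqref{max},
\begin{equation}\label{norms}
\|f\|_{B^s_p}\asymp\|f\|_0+\|u\|_{L^p(\mu)},\qquad
\|f\|_{B^t_q}\asymp\|f\|_0+\|u\|_{L^q(\mu)} .
\end{equation}

Let $x=(z,w)\in W\cap\cC$ and $h=\partial_w^kf$. By Cauchy's inequalities in
$x+\Pi_x$, each further differentiation of $\nabla^{k-1}f$ costs a factor
$\delta^{-1}$. It costs only $\delta^{-1/2}$ in the directions
$\partial_{z_i}-\theta_i(x)\partial_w$, $i<d$, which are annihilated by
$\partial\rho(x)$. Thus, with $\delta=\delta(x)$ and $M=M(x)$,
\begin{gather}
\delta^k|h(z,w+\delta\lambda)|\lesssim M\quad(|\lambda|<c/2),\qquad
\delta^{k+1}|h_w(x)|\lesssim M,\label{c1}\\
\delta^{k+\frac12}\,|h_{z_i}(x)-\theta_i(x)h_w(x)|\lesssim M\quad(i<d).\label{c2}
\end{gather}
These directions and $\partial_w$ form a basis, so we also have
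\begin{equation}\label{c3}
\delta^j|\nabla^jf(x)|\lesssim\delta^j|\partial_w^jf(x)|+\delta^{1/2}M,
\qquad j=k,\,k+1 .
\end{equation}

For $\eps>0$ let $E=E_0\cup\dots\cup E_d$, where $E_0=\{x\in\cC:\delta\ge\eps^2\}$
and
\[
E_j=\big\{x\in W_j\cap\cC:\
\delta^{2k+1}\,|\partial_{x_j}^kf|\,|\partial_{x_j}^{k+1}f|>\eps M^2\big\},
\qquad1\le j\le d .
\]
We discard the complement of $E$ by an argument in the spirit of D.~Luecking
\cite{Lu}.

\begin{lem}\label{carry}
There is $\eps>0$, independent of $f$ and $n$, such that
\[
\int_{\cC}u^p\dd\mu\lesssim\|f\|_0^p+\int_Eu^p\dd\mu .
\]
\end{lem}

\begin{proof}
Let $J=\delta^{2k+1}|\nabla^kf|\,|\nabla^{k+1}f|$. Apply \eqref{max} and \eqref{HL}
to $\nabla^{k-1}f$. Then apply \eqref{HL} with $r=p/2$ to the squares of the
components of $\nabla^kf$. Since the derivatives of $f$ are $O(\|f\|_0)$ on
$\{\delta\ge\tau_0\}$, we get
\[
\int_{\cC}u^p\dd\mu
\lesssim\|f\|_0^p+\int_\Omega|\nabla^kf|^p\delta^{(k-s)p-1}\dd v
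\lesssim\|f\|_0^p+\int_{\cC}J^{p/2}\delta^{-\gamma p}\dd\mu .
\]
We have $J\lesssim M^2$ on $\cC$, and \eqref{c3} gives $J\lesssim\eps M^2$ on
$\cC\setminus E$. Hence, with a constant independent of $\eps$,
\[
\int_{\cC}u^p\dd\mu\lesssim\|f\|_0^p+\int_Eu^p\dd\mu
+\eps^{p/2}\int_{\cC}u^p\dd\mu .
\]
For small $\eps$ the last term is absorbed by the left-hand side.
\end{proof}

\subsection{The measure of this set}

We fix $\eps$ as in Lemma \ref{carry}. The next estimate is the step that uses the
rationality of $f$.

\begin{prop}\label{count}
Uniformly in $\Lambda>0$,
\[
\mu\big(E\cap\{\Lambda\le u<2\Lambda\}\big)\lesssim n^\kappa .
\]
\end{prop}

\begin{proof}
Since $\mu(E_0)\lesssim1$, it is enough to consider
$E'=E_d\cap\{\Lambda\le u<2\Lambda\}$, which we assume to be nonempty. Write
$h=A/Q^{k+1}$ and $h_w=B/Q^{k+2}$ with polynomials $A$ and $B$. Put
$\beta=k-\gamma>0$ and
\[
g=\frac h{h_w}=\frac{AQ}B,\qquad
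\xi=\Big(\frac{h_{z_1}}{h_w},\dots,\frac{h_{z_{d-1}}}{h_w},\,0\Big).
\]
These rational functions have the common denominator $B$, and all the degrees are at
most $(k+2)n$. By \eqref{c1} and the definition of $E_d$, on $E'$ we have
$\delta^k|h|\asymp\delta^{k+1}|h_w|\asymp M>0$. Together with \eqref{c2} and
$|\theta_d|=\delta$, this gives
\begin{equation}\label{sizes}
|g|\asymp\delta,\qquad|\xi-\theta|^2\lesssim|g|,\qquad
|h|\,|g|^\beta\asymp\Lambda\qquad\text{on }E'.
\end{equation}
We shall construct $U\in\cL(Cn)$ such that $\Delta U\gtrsim\delta^{-2}\dd v$ on
$E'$. Proposition \ref{MA} then yields
\[
\mu(E')=\int_{E'}\delta^{1-\kappa}\,\delta^{-2}\dd v
\lesssim\int_{E'}|g|^{1-\kappa}\,\Delta U\lesssim n^\kappa .
\]

For $x=(z,w)\in E'$ consider $F(\lambda)=f(z,w+\delta(x)\lambda)$. By \eqref{c1},
and since $|F^{(k+1)}(0)|\asymp M(x)$, this function satisfies the bound on
$F^{(k)}$ required in Lemma \ref{montel}, with a constant $K$ independent of $f$,
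$x$ and $\Lambda$. Let $\eta$ be the number given by that lemma. Note that
$G'(\lambda)=g_w(z,w+\delta(x)\lambda)$. We split $E'$ into two parts.
\smallskip

\emph{The part where $|1+\beta g_w|\ge\eta$.} The function
\[
U_1=\log\big(\Lambda^2|Q|^{2k+2}|B|^{2\beta}+|A|^2|AQ|^{2\beta}\big)
\]
belongs to $\cL(Cn)$. Near a point of $E'$ it differs by a pluriharmonic function
from $\log(\Lambda^2+|H|^2)$, where $H$ is a holomorphic branch of $hg^\beta$. Since
$H_w/H=(1+\beta g_w)/g$, we have
\[
\partial_w\bar\partial_wU_1=\frac{\Lambda^2|H|^2}{(\Lambda^2+|H|^2)^2}\cdot
\frac{|1+\beta g_w|^2}{|g|^2}.
\]
By \eqref{sizes}, $\Delta U_1\gtrsim\delta^{-2}\dd v$ on this part of $E'$.
\smallskip

\emph{The part where $|1+\beta g_w|<\eta$.} Since $B^2g_w$ is a polynomial,
\[
D=B\cdot(B^2g_w)\cdot(B^2g_w-B^2)
\]
is a polynomial of degree $O(n)$. Let $x$ lie in this part of $E'$, and consider $D$
at the points $(z,w+\delta(x)\lambda)$. If $|\lambda|\le\eta$, the point lies in
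$\Omega$, so $Q\ne0$ there. Then Lemma \ref{montel}$(i)$ gives $B\ne0$ and
$g_w\ne0,1$, so $D\ne0$. If $\lambda\in S$, then either $B=0$ or $g_w\in\{0,1\}$, so
$D=0$. By Lemma \ref{montel}$(ii)$, $x$ belongs to the set $T$ of Lemma \ref{roots}.
That lemma provides $U_2\in\cL(Cn)$ with $\Delta U_2\gtrsim\delta^{-2}\dd v$ on this
part of $E'$.
\smallskip

The function $U=U_1+U_2$ has the required properties.
\end{proof}

If $u\not\equiv0$, put $\Lambda=n^{-\kappa/q}\|u\|_{L^q(\mu)}$. By Proposition
\ref{count},
\[
\int_Eu^p\dd\mu\lesssim\sum_{j\ge0}(2^{-j}\Lambda)^pn^\kappa
+\Lambda^{p-q}\int_{\{u\ge\Lambda\}}u^q\dd\mu\lesssim\Lambda^pn^\kappa .
\]
Combining this with Lemma \ref{carry} and \eqref{norms}, we obtain
\begin{equation}\label{critical}
\|f\|_{B_p^{\gamma+\kappa/p}}\lesssim
n^{\frac\kappa p-\frac\kappa q}\|f\|_{B_q^{\gamma+\kappa/q}},\qquad
0<p<q<\infty,\quad\gamma\notin\{-1,-2,\dots\}.
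\end{equation}
For $u\equiv0$ this is immediate from \eqref{norms}.

\subsection{Proof of Theorem \ref{thm1}$(a)$}

We strengthen \eqref{critical} to a form that also covers Hardy norms. Given an
admissible $(s,p;t,q)$, fix a positive integer $\ell>2s-t$. Put $m_0=\|f\|_0$ and
$m_j=2^{-j\ell}(\nabla^\ell f)_{[j]}$ for $j\ge1$, and define
\[
[f]_{s,p,r}=\Big\|\,\big\|(2^{js}m_j)_{j\ge0}\big\|_{l^r}\Big\|_{L^p(\sigma)} .
\]
This quantity decreases in $r$ and, up to a constant, increases in $p$. By
\eqref{max}, $[f]_{s',p',p'}\asymp\|f\|_{B^{s'}_{p'}}$ for all $s'<\ell$ and
$p'<\infty$. For $p'=\infty$ the same is clear from the definitions.

\begin{prop}\label{mixed}
For every $r>0$ we have $[f]_{s,p,r}\lesssim n^{s-t}[f]_{t,q,\infty}$.
\end{prop}

\begin{proof}
If $s-\kappa/p<t-\kappa/q$, decrease $q$ slightly, so that this inequality persists
and $t-\kappa/q$ is not an integer, and then increase $p$ until equality holds. This
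only strengthens the statement. So we may assume that
$s-\kappa/p=t-\kappa/q=\gamma\notin\{-1,-2,\dots\}$, and also that $r\le p$. Note
that $p<q$.

Define $s_0=2s-t$ and $1/p_0=2/p-1/q$. Then $p_0<p$ and $s_0-\kappa/p_0=\gamma$. We
use a familiar Gagliardo--Nirenberg argument (see \cite{BM}). If
$A=\sup_j2^{jt}m_j$ and $B=\sup_j2^{js_0}m_j$, then
\[
2^{js}m_j\le\min\big(2^{j(s-t)}A,\ 2^{-j(s-t)}B\big),
\]
so the $l^r$-norm of this sequence is $O(\sqrt{AB})$. By H\"older's inequality and
\eqref{critical},
\[
[f]_{s,p,r}^2\lesssim[f]_{t,q,\infty}\|f\|_{B^{s_0}_{p_0}}
\lesssim n^{s-t}[f]_{t,q,\infty}\|f\|_{B^s_p}
\lesssim n^{s-t}[f]_{t,q,\infty}[f]_{s,p,r}.
\]
Since $[f]_{s,p,r}$ is finite, the proposition follows.
\end{proof}

Taking $r=p$ and using $[f]_{t,q,\infty}\le[f]_{t,q,q}$, we get \eqref{main} when
$Q$ has no zeros in $\overline\Omega$.

For a general $f\in\cR_n$, apply this in the domains $\Omega_\nu=\{\delta>\nu\}$,
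whose signed distance functions are $\rho+\nu$. The constants above depend on the
domain only through $\tau_0$, its size, bounds for the derivatives of $\rho$, and a
lower bound for the Levi form. They are therefore uniform for small $\nu$. If
$\ell\ge t+1/q$, the $B^t_q$-norm of $f$ in $\Omega_\nu$ does not exceed its norm in
$\Omega$. Letting $\nu\to0$, we obtain \eqref{main} by Fatou's lemma. \qed

\subsection{Proof of Corollary \ref{inverse}}

Write $f=\sum_{j\ge0}\phi_j$, where $\phi_0=f_0$ and
$\phi_j=f_j-f_{j-1}\in\cR_{2^{j+1}}$. The numbers $e_j=\|\phi_j\|_{\cB}$ satisfy
$\sum_j2^{j\kappa}e_j^p<\infty$. For $p\le1$ it suffices to sum the $p$-th powers of
the inequalities \eqref{peller} for $\phi_j$.

For $p>1$ take $\ell>\kappa$ and put $u_j=\delta^\ell|\nabla^\ell\phi_j|$. Then
$\|u_j\|_\infty\lesssim e_j$, and $\|u_j\|_{L^1(\mu)}\lesssim2^{j\kappa}e_j$ by
\eqref{peller} with exponent $1$. So $\sum_ju_j$ is bounded, and its decreasing
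rearrangement with respect to $\mu$, taken at the point $2^{i\kappa}$, is at most a
constant times
\[
\sum_{j\le i}2^{(j-i)\kappa}e_j+\sum_{j>i}e_j .
\]
By the discrete Hardy inequalities, the $p$-th powers of these numbers are summable
with the weights $2^{i\kappa}$. Hence $\delta^\ell|\nabla^\ell f|\in L^p(\mu)$, that
is, $f\in B_p^{\kappa/p}$. \qed

\section{Proof of Dolzhenko type inequalities}\label{secdol}

We prove Theorem \ref{thm2}$(a)$, first for $Q$ without zeros in $\overline\Omega$.
By Cauchy's inequalities, $\sup_jm_j$ is dominated by the sum of $\|f\|_0$ and the
nontangential maximal function of $f$. Hence
\begin{equation}\label{hardy}
[f]_{0,q,\infty}\lesssim\|f\|_{H^q},\qquad[f]_{0,\infty,\infty}\lesssim\|f\|_{\cB}.
\end{equation}
Proposition \ref{mixed} with $r=p$ now gives the bound for $\|f\|_{B^s_p}$.

If $s$ is an integer, we apply \eqref{normal} successively to
$\nabla^sf,\dots,\nabla^{\ell-1}f$, changing the order of summation each time. This
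gives
\[
\sup_{0<\tau<\tau_0}|\nabla^sf(\zeta_\tau)|
\lesssim\|f\|_0+\sum_{j\ge1}2^{-j(\ell-s)}(\nabla^\ell f)_{[j]}(\zeta)
=\sum_{j\ge0}2^{js}m_j(\zeta).
\]
Thus $\|\nabla^sf\|_{H^p}\lesssim[f]_{s,p,1}$, and we apply Proposition \ref{mixed}
with $r=1$.

For a general $f\in\cR_n$ we argue in $\Omega_\nu$. The left-hand sides in
\eqref{hardy}, computed in $\Omega_\nu$, are still dominated by the norms of $f$ in
$\Omega$, uniformly in $\nu$. It remains to let $\nu\to0$. \qed

\section{Sharpness in the unit ball}\label{secsharp}

In this section $\Omega=\mathbb{B}_d$, and $R=\sum_jx_j\,\partial/\partial x_j$ is
the radial derivative.

\subsection{The order of growth}

J.~Ryll and P.~Wojtaszczyk \cite{RW} constructed homogeneous polynomials $P_n$ of
every degree $n$ with $\|P_n\|_{H^\infty}=1$ and $\|P_n\|_{H^2}\gtrsim1$. It follows
that $\|P_n\|_{L^p(\sigma)}\asymp1$ for each $p>0$. For $n\ge\ell$ we have
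$n^\ell|P_n|\lesssim|\nabla^\ell P_n|\lesssim n^\ell$ on the sphere, by Euler's
identity and by Cauchy's inequalities in balls of radius $1/n$. By homogeneity,
$\|P_n\|_{B^s_p}\asymp n^s$ for large $n$, for all $s$ and $p$. So the powers of $n$
in Theorems \ref{thm1} and \ref{thm2} are exact.

\subsection{The range of exponents}

For $x=a+ib$ with $a,b\in\mathbb{R}^d$, let
\[
\psi(x)=1-\sum_{j=1}^dx_j^2=1-|x|^2+2|b|^2-2i\,a\cdot b .
\]
Then ${\rm Re}\,\psi>0$ in $\mathbb{B}_d$, and the zero set of $\psi$ in the closed
ball is the real sphere $S^{d-1}$. Near it we use as coordinates the point
$a/|a|\in S^{d-1}$, the number $\delta$, the component $b'$ of $b$ along $a$, and the
$(d-1)$-dimensional component $b''$ orthogonal to $a$. In these coordinates
$|\psi|\asymp\delta+|b'|+|b''|^2$. Hence
\begin{equation}\label{tube}
\int_{\{|\psi|<\tau\}\cap\mathbb{B}_d}\delta^\alpha\dd v\asymp\tau^{\alpha+1+\kappa},
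\qquad\alpha>-1,\quad0<\tau<1 .
\end{equation}

Fix a positive integer $N$, and for small $\eps>0$ let $f_\eps=(\eps+\psi)^{-N}$.
This function lies in $\cR_{2N}$ and has no poles in the closed ball. We have
$|\nabla^\ell f_\eps|\lesssim(\eps+|\psi|)^{-N-\ell}$. The reverse inequality holds
where $\eps+|\psi|$ is small, because $\nabla\psi\ne0$ on $S^{d-1}$. By
\eqref{tube}, or directly if $p=\infty$, as $\eps\to0$ we have
\[
\|f_\eps\|_{B^s_p}\asymp
\begin{cases}
\eps^{-(N+s-\kappa/p)}, & s-\kappa/p>-N,\\[2pt]
(\log\frac1\eps)^{1/p}, & s-\kappa/p=-N .
\end{cases}
\]
If $s-\kappa/p>t-\kappa/q$, choose $N>\kappa/q-t$. Then
$\|f_\eps\|_{B^s_p}/\|f_\eps\|_{B^t_q}$ grows like a power of $1/\eps$. If
$s-\kappa/p=t-\kappa/q=-N$, then $p<q$, and the ratio grows like
$(\log\frac1\eps)^{1/p-1/q}$. This completes the proof of Theorem \ref{thm1}$(b)$.
\qed

\subsection{Proof of Theorem \ref{thm2}$(b)$}

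Let $d\ge2$, $N\ge2$ and $\phi=x_1^{2N}/N^2$. In $\mathbb{B}_d$,
\[
|\phi|-{\rm Re}\,\phi=\frac{2({\rm Im}\,x_1^N)^2}{N^2}\le2b_1^2<{\rm Re}\,\psi .
\]
Thus ${\rm Re}\,(\psi+\phi)>|\phi|$, and the function
$f=\phi/(\psi+\phi)\in\cR_{2N}$ is bounded by $1$. It is holomorphic near the points
of the sphere with $x_1\ne0$, and
\[
Rf=\frac{2\phi\,\big(1+(N-1)\psi\big)}{(\psi+\phi)^2}.
\]
For small $\tau$, consider the part of the sphere where $\tau<a_1/|a|<2\tau$,
$|b'|<\tau^{2N}$ and $|b''|<\tau^N$. Its measure is comparable to
$\tau^{1+2N\kappa}$. On it $|\psi|\lesssim|\phi|\asymp\tau^{2N}$, so
$|Rf|\gtrsim\tau^{-2N}$. Therefore
\[
\|\nabla f\|_{H^p}^p\gtrsim\tau^{1-2N(p-\kappa)} .
\]
Given a finite $p>\kappa$, choose $N$ with $2N(p-\kappa)>1$ and let $\tau\to0$. We
conclude that $\nabla f\notin H^p$, and so also $\nabla f\notin H^\infty$. \qed

\begin{thebibliography}{99}

\bibitem{BK} A.D. Baranov, I.R. Kayumov, \emph{Estimates for integrals of
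derivatives of rational functions in multiply connected domains in the plane},
arXiv:2112.01391.

\bibitem{BZ} A. Baranov, R. Zarouf, \emph{The differentiation operator from model
spaces to Bergman spaces and Peller type inequalities}, J. Anal. Math. 137 (2019),
189--209.

\bibitem{Bea} F. Beatrous, \emph{Estimates for derivatives of holomorphic functions
in pseudoconvex domains}, Math. Z. 191 (1986), 91--116.

\bibitem{Be1} B. Berndtsson, \emph{Zeros of analytic functions of several
variables}, Ark. Mat. 16 (1978), 251--262.

\bibitem{Be2} B. Berndtsson, \emph{Plurisubharmonic functions and real submanifolds
of $\C^n$}, Indag. Math. 34 (2023), 357--366.

\bibitem{BPS} K. Bickel, J.E. Pascoe, A. Sola, \emph{Derivatives of rational inner
functions: geometry of singularities and integrability at the boundary}, Proc.
London Math. Soc. 116 (2018), 281--329.

\bibitem{BM} H. Brezis, P. Mironescu, \emph{Gagliardo--Nirenberg, composition and
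products in fractional Sobolev spaces}, J. Evol. Equ. 1 (2001), 387--404.

\bibitem{Dol} E.P. Dolzhenko, \emph{Some sharp integral estimates of the derivatives
of rational and algebraic functions. Applications}, Anal. Math. 4 (1978), 247--268.

\bibitem{Dyn} E.M. Dyn'kin, \emph{Rational functions in Bergman spaces}, Oper.
Theory Adv. Appl. 113, Birkh\"auser, 2000, 77--94.

\bibitem{Kl} M. Klimek, \emph{Pluripotential Theory}, Oxford University Press, 1991.

\bibitem{Kn} G. Knese, \emph{Integrability and regularity of rational functions},
Proc. London Math. Soc. 111 (2015), 1261--1306.

\bibitem{KPS} G. Knese, J.E. Pascoe, A. Sola, \emph{Stable polynomials and bounded
rational functions in the unit ball}, arXiv:2602.21051.

\bibitem{KV} {\L}. Kosi\'nski, D. Vavitsas, \emph{Cyclic polynomials in
Dirichlet-type spaces in the unit ball of $\C^2$}, Constr. Approx. 58 (2023).

\bibitem{Lu} D.H. Luecking, \emph{Inequalities on Bergman spaces}, Illinois J. Math.
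25 (1981), 1--11.

\bibitem{MP} T.S. Mardvilko, A.A. Pekarskii, \emph{Direct and inverse theorems of
rational approximation in the Bergman space}, Sb. Math. 202 (2011), 1327--1346.

\bibitem{Pek} A.A. Pekarskii, \emph{Inequalities of Bernstein type for derivatives
of rational functions, and inverse theorems of rational approximation}, Mat. Sb.
124(166) (1984), 571--588.

\bibitem{PS} A.A. Pekarskii, H. Stahl, \emph{Bernstein type inequalities for
derivatives of rational functions in $L_p$ spaces for $p<1$}, Sb. Math. 186 (1995),
121--131.

\bibitem{Pel1} V.V. Peller, \emph{Hankel operators of class $\mathfrak S_p$ and
their applications}, Mat. Sb. 113(155) (1980), 538--581.

\bibitem{Pel2} V.V. Peller, \emph{A description of Hankel operators of class
$\mathfrak S_p$ for $p>0$, an investigation of the rate of rational approximation,
and other applications}, Mat. Sb. 122(164) (1983), 481--510.

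\bibitem{RW} J. Ryll, P. Wojtaszczyk, \emph{On homogeneous polynomials on a complex
ball}, Trans. Amer. Math. Soc. 276 (1983), 107--116.

\bibitem{Sa} J. Sampat, \emph{Complete characterization of cyclic polynomials on
polyballs}, arXiv:2611.37886.

\bibitem{Sem} S. Semmes, \emph{Trace ideal criteria for Hankel operators, and
applications to Besov spaces}, Integral Equations Operator Theory 7 (1984),
241--281.

\bibitem{So} A. Sola, \emph{A note on polydegree $(n,1)$ rational inner functions,
slice matrices, and singularities}, arXiv:2207.08961.

\bibitem{St} E.M. Stein, \emph{Boundary Behavior of Holomorphic Functions of Several
Complex Variables}, Princeton University Press, 1972.

\bibitem{Ta} B.A. Taylor, \emph{An estimate for an extremal plurisubharmonic
function on $\C^n$}, Lecture Notes in Math. 1028, Springer, 1983, 318--328.

\bibitem{We} S.M. Webster, \emph{On the reflection principle in several complex
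variables}, Proc. Amer. Math. Soc. 71 (1978), 26--28.

\end{thebibliography}
\end{document}
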